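\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tH}{\widetilde{\mathbb{H}}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\bT}{\overline{T}}
\newcommand{\tens}{\otimes}
\newcommand{\tiL}{\otimes^{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}

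\title{Rost invariant on the center, via twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garibaldi and Merkurjev proved that, on torsors induced from the center of a simply connected semisimple group, the Rost invariant is a cup product with the Tits class. We give a short proof that treats all types and all characteristics at once, with no reduction to type $\mathsf{A}$ and no classification of invariants of tori. It rests on a formula for the change in the Rost invariant when the group is twisted by a torsor under a maximal torus of the adjoint group.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A torsor under a simply connected semisimple group $G$ over a field $F$ has a Rost invariant in $H^3(F,\Q/\Z(2))$. For absolutely almost simple $G$, this invariant $r_G$ generates the group of normalized invariants with these values \cite{GMS}. Its construction is abstract, and its value is known only for special kinds of torsors. Among them are those induced from the center $C$ of $G$, where the problem is to compute
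\begin{equation}\label{comp}
H^1(F,C)\xrightarrow{i_*} H^1(F,G)\xrightarrow{r_G} H^3(F,\Q/\Z(2)).
\end{equation}

Classical groups were treated in \cite{MPT02} and exceptional groups in \cite{GQ07}, with restrictions on the characteristic and up to a multiple that was later found in \cite{GQ11}. Garibaldi and Merkurjev \cite{GM17} then obtained one formula for all $G$ and all $F$. Their proof is a reduction to type $\mathsf{A}$. It classifies the invariants of quasi-trivial tori, passes to the function field of a flag variety, compares $G$ with a Levi subgroup, handles unitary groups by means of the Arason invariant, and relies on the calculation for $\SL_1(A)$ in \cite{GQ11}. The proof given here needs none of these steps.

Let $T\subset G$ be a maximal torus and put $\bT=T/C$. We proceed in three steps: (1) extend the universal class that defines $r_G$ from $G$ to $G\rtimes\bT$, where it records the Rost invariants of all twists of $G$ by $\bT$-torsors; (2) restrict it to $\bT\times T$, where the term involving both factors is a cup product that can be read off over a separable closure; and (3) use Steinberg's theorem to write $G$ as such a twist of a quasi-split group, for which \eqref{comp} is zero. Steps (1) and (2) give Theorem \ref{twist}, a formula valid for all torsors induced from $T$.

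To state the result, let $t_G\in H^2(F,C)$ be the Tits class and $\hat\rho\colon C\to C^\circ$ the canonical map from $C$ to its dual. These, and the normalization of $r_G$, are as in \cite{GM17} and are recalled in \S\ref{statement}.

\begin{theorem}[{\cite[Theorem 1.2]{GM17}}]\label{main}
Let $F$ be any field and $G$ a simply connected semisimple group over $F$ with center $C$. Put $t_G^\circ=\hat\rho_*(t_G)\in H^2(F,C^\circ)$. Then
\[
r_G(i_*x)=-t_G^\circ\cup x\qquad\text{for all $x\in H^1(F,C)$.}
\]
\end{theorem}

We quote the construction of the Rost invariant, the standard facts on $K$-cohomology listed in \S\ref{notation}, and Steinberg's theorem. Groups of type $\mathsf{A}$ appear only because they are used to fix the sign of $r_G$.

Several of the ideas have precedents. Brylinski and Deligne lift the action of the adjoint group to the central extensions of $G$ by $K_2$ and compute the action of $\bT$ over $T$ \cite[4.10, 4.13]{BD01}; steps (1) and (2) are a counterpart of this for classifying stacks. Shi and Zhao \cite{SZ25} prove a related formula for translating a torsor by a central torsor, for \'etale characteristic classes with finite coefficients of invertible order. The behavior of $r_G$ under twisting by a $G$-torsor, as opposed to a torsor under the adjoint group, is well known \cite{Gille00,MPT02}. Proposition \ref{mixed} is close to the computations for tori in \cite{BM13}, and Steinberg's theorem was applied to the Rost invariant in \cite{Ch03}.

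%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology of classifying stacks}

\subsection{Notation}\label{notation}
Put $\Gamma=\Gal(F_\sep/F)$. The character and cocharacter lattices of a torus $T$ over $F_\sep$ are denoted by $T^*$ and $T_*$. We work in the \'etale topology on smooth $F$-schemes, with the complex $\Z(1)=\gm[-1]$, Lichtenbaum's complex $\Z(2)$, and the product $\Z(1)\tiL\Z(1)\to\Z(2)$, which induces the symbol on units \cite{Li87}. For a Galois module $M$, set $M(n)=M\tiL\Z(n)$. We abbreviate
\[
\HH^n(X):=H^n(X,\Z(2)),
\]
and identify $H^3(F,\Q/\Z(2))$ with $\HH^4(F)$ by the connecting isomorphism.

The following facts hold in every characteristic. In the first two, $X$ is a smooth connected variety.
\begin{enumerate}
\item[(K1)] The group $\HH^n(X)$ is zero for $n\le0$, is $K_3(F(X))_{\mathrm{ind}}$ for $n=1$, and is $H^{n-2}_\Zar(X,\cK_2)$ for $n=2,3$ \cite[Theorem 1.1]{Kahn96}. Purely transcendental extensions do not change $K_3(-)_{\mathrm{ind}}$.
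\item[(K2)] $H^i_\Zar(X\times\gm,\cK_n)=H^i_\Zar(X,\cK_n)\oplus H^i_\Zar(X,\cK_{n-1})$, where the second summand is embedded by multiplication with the coordinate on $\gm$. This is localization together with homotopy invariance \cite{Rost96}.
\item[(K3)] A split simply connected semisimple group $G$ has $\cO(G)^\times=F^\times$, $\Pic(G)=0$ and $H^0_\Zar(G,\cK_2)=K_2(F)$ \cite[Proposition 3.20]{EKLV98}.
\end{enumerate}

For a smooth affine group $P$, let $BP$ be the stack of $P$-torsors. Its cohomology is that of the simplicial scheme $P^\bullet$, so there is a spectral sequence
\begin{equation}\label{ss}
E_1^{p,n}=\HH^n(P^p)\Longrightarrow\HH^{p+n}(BP).
\end{equation}
A class $c\in\HH^n(BP)$ has a value $c(x)\in\HH^n(F)$ at each $x\in H^1(F,P)$. More generally, $c$ can be pulled back along any morphism of stacks, and isomorphic morphisms give the same pullback.

Groups are pointed by the identity element and classifying stacks by the trivial torsor. For pointed $X$ and $Y$, let $\tH^n(X)$ be the group of classes that vanish at the base point. Let $\HH^n(X\wedge Y)$ be the group of \emph{mixed} classes on $X\times Y$, meaning those that vanish on both $X$ and $Y$. The projections give a natural decomposition
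\begin{equation}\label{decomp}
\HH^n(X\times Y)=\HH^n(F)\oplus\tH^n(X)\oplus\tH^n(Y)\oplus\HH^n(X\wedge Y).
\end{equation}

\begin{lemma}\label{low}
Let $S$ and $T$ be tori and $G$ a simply connected semisimple group.
\begin{enumerate}
\item[(a)] $\HH^n(S\wedge T)=0$ for $n\le1$, and $\HH^2(S\wedge T)=(S^*\tens T^*)^\Gamma$.
\item[(b)] $\HH^n(G\wedge T)=0$ for $n\le3$.
\item[(c)] $\tH^n(G)=0$ for $n\le2$, and $\tH^3(G)=\tH^3(G_\sep)^\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $F=F_\sep$. The varieties involved are rational, so all the groups vanish for $n\le1$ by (K1). Also $\tH^2(G)=0$ by (K3). Let $X$ be $S$ or $G$ and apply (K2) once for each factor $\gm$ of $T$. The terms with $\cK_0$ contribute nothing to the mixed part, because $X$ is irreducible. The terms with $\cK_1$ give
\[
\HH^2(X\wedge T)=(\cO(X)^\times/F^\times)\tens T^*,\qquad
\HH^3(X\wedge T)=\Pic(X)\tens T^*.
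\]
For $X=G$ both groups are zero by (K3). For $X=S$ the first is $S^*\tens T^*$, with $\chi\tens\chi'$ corresponding to the symbol $\{\chi,\chi'\}$.

For general $F$, apply the Hochschild--Serre spectral sequence, which respects \eqref{decomp}.
\end{proof}

\subsection{Products of tori}
We have $H^1(-,T)=H^2(-,T_*(1))$ for a torus $T$. An element $\beta$ of $(S^*\tens T^*)^\Gamma$ is a Galois invariant bilinear form $S_*\times T_*\to\Z$, so it defines a cup product
\[
H^1(-,S)\times H^1(-,T)\to\HH^4(-),\qquad (y,x)\mapsto y\cup_\beta x.
\]
Taking for $y$ and $x$ the universal torsors, we get a class $[\beta]\in\HH^4(BS\wedge BT)$.

\begin{proposition}\label{mixed}
The map $\beta\mapsto[\beta]$ is an isomorphism from $(S^*\tens T^*)^\Gamma$ onto $\HH^4(BS\wedge BT)$.
\end{proposition}

\begin{proof}
Compute the cohomology of $BS\times BT$ with the bisimplicial scheme $S^\bullet\times T^\bullet$. The mixed summand of its spectral sequence is
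\[
E_1^{p,n}=\bigoplus_{k+l=p}\HH^n(S^k\wedge T^l)\Longrightarrow\HH^{p+n}(BS\wedge BT).
\]
By Lemma \ref{low}(a), a term vanishes unless $k\ge1$, $l\ge1$ and $n\ge2$. The only term of total degree at most $4$ is thus $\HH^2(S\wedge T)$, and we get a natural injection
\[
e\colon\HH^4(BS\wedge BT)\hookrightarrow(S^*\tens T^*)^\Gamma.
\]
It remains to see that $e([\beta])=\pm\beta$, with a fixed sign. This can be checked over $F_\sep$, where additivity and naturality reduce it to $S=T=\gm$ and $\beta=\mathrm{id}\tens\mathrm{id}$. The universal $\gm$-torsor is given by the coordinate function, viewed as a $1$-cocycle on $\gm^\bullet$. Hence $e([\beta])$ is, up to sign, the symbol of the two coordinates on $\gm\times\gm$, as required.
\end{proof}

\subsection{Semidirect products}

\begin{proposition}\label{extend}
Let $G$ be simply connected and semisimple, and let a torus $S$ act on $G$ by group automorphisms.
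\begin{enumerate}
\item[(a)] Each class in $\tH^4(BG)$ extends uniquely to a class in $\HH^4(B(G\rtimes S))$ that vanishes on $BS$.
\item[(b)] The map $\tH^4(BG)\to\tH^4(BG_\sep)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $S$ is a retract of $H=G\rtimes S$. So the classes on $BH$ that vanish on $BS$ are computed by a direct summand of \eqref{ss}. As $H^p=G^p\times S^p$ as a variety, this summand has
\[
E_1^{p,n}=\Ker\bigl(\HH^n(H^p)\to\HH^n(S^p)\bigr)=\tH^n(G^p)\oplus\HH^n(G^p\wedge S^p).
\]
This is zero for $p=0$. By Lemma \ref{low}, it is also zero for $n\le2$, and for $n=3$ restriction to $G^p$ identifies it with $\tH^3(G^p)$. In total degree $4$ the abutment is therefore
\[
E_2^{1,3}=\Ker\bigl(d_1\colon\tH^3(G)\to\tH^3(G^2)\bigr).
\]
The same computation with $S=1$ identifies this kernel with $\tH^4(BG)$, compatibly with restriction from $H$ to $G$. This proves (a). It also embeds $\tH^4(BG)$ naturally in $\tH^3(G)$, so (b) follows from Lemma \ref{low}(c).
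\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The terms of the main result}\label{statement}

From now on $G$ is simply connected and semisimple with center $C$, the map $j\colon C\to T$ is the inclusion into a maximal torus, and $\bT=T/C$.

\subsection{The map $\rho$}
The lattice $T_*$ is spanned by the coroots, $\bT_*$ is the coweight lattice, and there is an exact sequence
\begin{equation}\label{lattices}
0\to T_*\to\bT_*\to C_*\to0,
\end{equation}
where $C_*=\Hom(C^*,\Q/\Z)$ and $C^*$ is the character group of $C$. The \emph{dual} $C^\circ$ is the group of multiplicative type with character group $C_*$.

Let $q$ be the Weyl invariant quadratic form on $T_*$ that equals $1$ on the shortest coroots of each irreducible component. It is Galois invariant. Extend its polar form $b(u,v)=q(u+v)-q(u)-q(v)$ to $T_*\tens\Q$. Invariance under the reflection in a root $\alpha$ gives $b(u,\alpha^\vee)=q(\alpha^\vee)\,\alpha(u)$, so $b$ is integral on $\bT_*\times T_*$. It therefore defines a map $\rho\colon C_*\to C^*$ by
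\[
\langle\rho(\bar u),\bar v\rangle=b(u,v)\bmod\Z\qquad(u,v\in\bT_*).
\]
The map $\hat\rho\colon C\to C^\circ$ is the corresponding homomorphism. It does not depend on $T$.

\subsection{The cup product and the Tits class}
Cohomology of $C$ and $C^\circ$ is taken in the fppf topology. Tensoring \eqref{lattices} with $\Z(1)$ identifies $C_*(1)$ with the complex $T\to\bT$ in degrees $0$ and $1$. Thus $H^n(F,C)=H^n(F,C_*(1))$, and in the same way $H^n(F,C^\circ)=H^n(F,C^*(1))$. The pairing $C^*\tens C_*\to\Q/\Z$ now gives the cup product in Theorem \ref{main}.

The \emph{Tits class} is $t_G=-\partial(\xi_G)$. Here $\xi_G\in H^1(F,G/C)$ is the unique class that twists $G$ into a quasi-split group, and $\partial\colon H^1(F,G/C)\to H^2(F,C)$ is the connecting map. We also write $\partial$ for the connecting homomorphism $H^1(F,\bT)\to H^2(F,C)$, which factors through it.

\begin{lemma}\label{cup}
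There is a sign $\varepsilon$, independent of $F$, $G$ and $T$, such that
\[
z\cup_b j_*x=\varepsilon\cdot\hat\rho_*(\partial z)\cup x
\qquad\text{for all $z\in H^1(F,\bT)$ and $x\in H^1(F,C)$.}
\]
\end{lemma}

\begin{proof}
Let $\bar z\in H^2(F,C_*(1))$ be the image of $z\in H^2(F,\bT_*(1))$, and let $\delta$ denote the connecting maps of \eqref{lattices} and of $0\to\Z\to\Q\to\Q/\Z\to0$. By the identification of $C_*(1)$ with $T\to\bT$, we have $\partial z=\pm\bar z$ and $j_*x=\pm\delta x$, with signs that depend only on the conventions for cones and shifts. There is a commutative diagram with exact rows
\[
\xymatrix@C=1.5em{
0\ar[r]&\bT_*\tens T_*\ar[r]\ar[d]^b&\bT_*\tens\bT_*\ar[r]\ar[d]^b&\bT_*\tens C_*\ar[r]\ar[d]&0\\
0\ar[r]&\Z\ar[r]&\Q\ar[r]&\Q/\Z\ar[r]&0,
}
\]
whose right vertical arrow is $u\tens w\mapsto\langle\rho(\bar u),w\rangle$. Tensor it with the product $\Z(1)\tiL\Z(1)\to\Z(2)$. Since cup product with the degree $2$ class $z$ commutes with connecting maps, we obtain $z\cup_b\delta x=\delta(\rho_*\bar z\cup x)$. The last $\delta$ is our identification of $H^3(F,\Q/\Z(2))$ with $\HH^4(F)$.
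\end{proof}

\begin{example}\label{typeA}
Let $G=\SL_1(A)$ for a central simple algebra $A$ of degree $n$. Then $C=\mu_n=C^\circ$ and $t_G=[A]$ \cite[\S31]{KMRT}. The form $b$ is the dot product, and the standard generator of $C_*$ is the class of $u=(\frac1n,\dots,\frac1n,\frac1n-1)$. As $b(u,u)=1-\frac1n$, the map $\hat\rho$ is inversion, and $t_G^\circ=-[A]$.
\end{example}

\subsection{The Rost invariant}\label{rost}
We recall its construction from \cite[\S4 and Appendix B]{EKLV98}; see also \cite[\S2]{Gille00} and \cite{GMS}. Write $q=\sum_k\chi_k\chi'_k$ with $\chi_k,\chi'_k\in T^*$. For absolutely almost simple $G$, the group $\tH^4(BG)$ is infinite cyclic. It has a generator $c_G$, compatible with isomorphisms and field extensions, whose restriction to $BT_\sep$ is $q$. This means that, for the universal $T_\sep$-torsor $x$,
\begin{equation}\label{torus}
c_G(x)=\sum_k\chi_k(x)\cup\chi'_k(x),
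\end{equation}
where $\chi(x)\in H^2(BT_\sep,\Z(1))$ is the class of the $\gm$-torsor induced from $x$ by $\chi$.

In general $G=\prod R_{F_m/F}(G_m)$ with each $G_m$ absolutely almost simple, and $c_G\in\tH^4(BG)$ is the sum of the corestrictions of the classes $c_{G_m}$. Over $F_\sep$ it is the sum of the classes of the simple factors, so \eqref{torus} still holds.

The Rost invariant of $y\in H^1(F,G)$ is
\[
r_G(y)=\eta\cdot c_G(y)\in\HH^4(F)=H^3(F,\Q/\Z(2)),
\]
where the sign $\eta$ is a matter of convention. It does not depend on $G$ or change under field extension, though in characteristic $p$ it may be chosen separately on the $p$-primary part. As in \cite[\S6]{GM17}, we fix it by requiring that
\begin{equation}\label{normalization}
r_{\SL_1(A)}(i_*x)=[A]\cup x\qquad\text{for $x\in H^1(K,\mu_n)$},
\end{equation}
for all central simple algebras $A$ of degree $n$ over extensions $K$ of $F$. At most one choice of $\eta$ does this, since $[A]\cup x$ can have any order $n$: take $K=L(t)$, $x=(t)$ and $A$ of exponent $n$ over $L$, and apply the residue at $t=0$. That some choice does it is known from \cite{GQ11}, and will be proved again in \S\ref{conclusion}.

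%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rost invariant of twists}

The torus $\bT$ acts on $G$ by conjugation and fixes $T$ pointwise. So the twist $G'$ of $G$ by a $\bT$-torsor again contains $T$ as a maximal torus, with the same roots and the same subgroup $C$ as center. We write $c_G(x)$ and $c_{G'}(x)$ for the values at the torsors induced from a $T$-torsor $x$.

\begin{theorem}\label{twist}
Let $G'$ be the twist of $G$ by $z\in H^1(F,\bT)$. Then
\[
c_{G'}(x)=c_G(x)+z\cup_b x\qquad\text{for all $x\in H^1(F,T)$.}
\]
\end{theorem}

\begin{proof}
Put $H=G\rtimes\bT$. By Proposition \ref{extend}(a), $c_G$ extends to a class $c\in\HH^4(BH)$ that vanishes on $B\bT$. The subgroups $\bT$ and $T$ of $H$ commute and generate $\bT\times T$. We evaluate $c$ at the $(\bT\times T)$-torsor $(z,x)$ in two ways.

\smallskip
\emph{First, $c(z,x)=c_{G'}(x)$.} Let $E$ be the $H$-torsor induced from $z$. Its automorphism group is $G'\rtimes\bT$, so twisting gives a morphism
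\[
\theta\colon BG'\to B\Aut(E)\simeq BH.
\]
On cocycles, $\theta$ is $g_\sigma\mapsto g_\sigma z_\sigma$. In particular, it sends the $G'$-torsor induced from $x$ to the $H$-torsor induced from $(z,x)$. It sends the trivial torsor to $E$, and $c(E)=0$ because $c$ vanishes on $B\bT$. Thus $\theta^*c\in\tH^4(BG')$.

Over $F_\sep$, a trivialization of $z$ identifies $G'$ with $G$ and $\theta$ with the morphism induced by the inclusion $G\subset H$. Hence $\theta^*c$ and $c_{G'}$ agree over $F_\sep$. They are equal by Proposition \ref{extend}(b), and evaluating at $x$ gives the claim.

\smallskip
\emph{Second, $c(z,x)=c_G(x)+z\cup_b x$.} The restriction of $c$ to $B\bT\times BT$ is zero on $B\bT$ and is $c_G$ on $BT$. By \eqref{decomp} and Proposition \ref{mixed}, it equals $c_G|_{BT}+[\beta]$ for a unique bilinear form $\beta$ on $\bT_*\times T_*$. We must show that $\beta=b$. For this we may assume that $F=F_\sep$. Since $T_*$ has finite index in $\bT_*$, it is enough to compare the two forms on $T_*\times T_*$.

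So pull $c$ back to $G\rtimes T$. This group has two homomorphisms to $G$, namely $\mu(g,t)=gt$ and $\pi(g,t)=t$. They agree on $1\rtimes T$, while on $G$ the first is the identity and the second is trivial. The class $\mu^*c_G-\pi^*c_G$ therefore vanishes on $B(1\rtimes T)$ and restricts to $c_G$ on $BG$. By the uniqueness in Proposition \ref{extend}(a), it is the pullback of $c$.

Now restrict to $T\rtimes T=T\times T$. Let $x'$ and $y$ be the universal torsors under the first and second factor. By \eqref{torus},
\begin{align*}
y\cup_\beta x'&=c_G(x'+y)-c_G(y)-c_G(x')\\
&=\sum_k\bigl(\chi_k(y)\cup\chi'_k(x')+\chi'_k(y)\cup\chi_k(x')\bigr)=y\cup_b x'.
\end{align*}
Proposition \ref{mixed} gives $\beta=b$ on $T_*\times T_*$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion of the proof of Theorem \ref{main}}\label{conclusion}

Steinberg's theorem states that, for a quasi-split semisimple group $P$ over $F$, each class in $H^1(F,P)$ comes from a maximal $F$-torus of $P$. See \cite[Theorem 11.1]{St65}, and \cite[8.6]{BS68} for imperfect $F$.

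Let $G_0$ be the quasi-split inner form of $G$ and apply this to $G_0/C$. We find a maximal torus $T\subset G_0$ and $z\in H^1(F,\bT)$ such that $G$ is the twist of $G_0$ by $z$. Then $T\subset G$, and twisting $G$ by $-z$ returns $G_0$. So $\xi_G$ is the image of $-z$, and
\[
t_G=\partial z.
\]

The center $C$ also lies in a maximal torus $T_0$ of a Borel subgroup of $G_0$ defined over $F$. The Galois group permutes the fundamental weights, which form a basis of $T_0^*$, so $H^1(F,T_0)=0$. Every $x\in H^1(F,C)$ therefore induces the trivial $G_0$-torsor, and $c_{G_0}(j_*x)=0$. Theorem \ref{twist} and Lemma \ref{cup} now give
\[
c_G(i_*x)=c_{G_0}(j_*x)+z\cup_b j_*x=\varepsilon\cdot t_G^\circ\cup x.
\]

With $\eta=-\varepsilon$, this reads $r_G(i_*x)=-t_G^\circ\cup x$ for all $G$ over all extensions of $F$. For $G=\SL_1(A)$ the right side is $[A]\cup x$ by Example \ref{typeA}. Hence $\eta=-\varepsilon$ is the choice of sign that satisfies \eqref{normalization}, and Theorem \ref{main} is proved.\qed

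\begin{remark}
Every normalized invariant of $G$ with values in $H^3(-,\Q/\Z(2))$ is an integral combination of the Rost invariants of the factors $R_{F_m/F}(G_m)$ \cite{GMS}. Applying Theorem \ref{main} to each factor computes all of these invariants on the center, which is the second formulation given in \cite[\S6]{GM17}.
\end{remark}

\end{document}
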